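\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem{rem}{Remark}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\FF{\mathbb F}
\def\Zloc{\mathbb Z_{(2)}}
\def\e{\mathbf e}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}

\title{On linking numbers in dihedral branched coverings: a proof of Murasugi's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linking numbers of the branch curves in an irregular dihedral covering are among the oldest knot invariants. Murasugi conjectured that they compute the signature of the knot modulo $8$ when the covering is a homology sphere whose degree is the determinant of the knot. First, we show that the difference between the signature and the sum of the linking numbers is exactly the signature of the unbranched lift of the knot, and we deduce the conjecture. Second, we study coverings whose first homology has odd order. Each linking number is then $2$ modulo $4$, as asked by Cappell and Shaneson, and we determine exactly when Murasugi's congruence persists. Examples show that it can fail in this setting, and that the modulus $8$ cannot be improved for homology spheres.
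\end{abstract}

\tableofcontents

\section{Introduction}

Consider the right-handed trefoil and the representation of its group onto the dihedral group of order $6$. The associated regular branched covering is the $3$-sphere, in which the knot lifts to three Hopf fibers. Dividing by a reflection gives an irregular covering of degree $3$, where two curves lie above the knot. Their linking number is $2$. This is also the signature of the trefoil, if signs are chosen so that positive knots have positive signature, as they will be throughout.

The construction applies to any knot $K\subset S^3$ whose group maps onto the dihedral group of order $2p$, with $p=2r+1$. It gives a regular covering $X$ of degree $2p$ and two quotients of $X$: the double branched covering $\Sigma$, and an irregular covering $M$ of degree $p$. The preimage of $K$ in $M$ consists of a curve $\alpha_0$ of branching index $1$ and of curves $\alpha_1,\dots,\alpha_r$ of index $2$. The numbers $v_i=\lk(\alpha_i,\alpha_0)$ go back to Reidemeister \cite{Reid} and were used by Perko to distinguish knots; see \cite{Perko}, and \cite{Cahn} for a recent account with tables. For a two-bridge knot of determinant $p$, each $v_i$ is $\pm2$, and Hartley and Murasugi \cite{HM} found that their sum is the signature $\sigma(K)$.

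Two problems from the 1970's, recorded in Kirby's list \cite{Kirby}, ask what remains of this for other knots. We paraphrase them. Problem 1.26 is a conjecture of Murasugi: if $H_1(\Sigma)\simeq\ZZ/p$ and $M$ is a homology sphere, then
$$v_1+\dots+v_r\equiv\sigma(K)\pmod 8 .$$
Problem 1.25, posed by Cappell and Shaneson, asks for a proof that $v_i\equiv2\pmod 4$ whenever $M$ is a $\ZZ/2$-homology sphere. We know of no published proof of Murasugi's conjecture.

Our first result is the identity
$$\sigma(K)-(v_1+\dots+v_r)=\sigma(\alpha_0),$$
valid whenever $M$ is a rational homology sphere (Theorem \ref{thm:formula}). The right-hand side is the signature of $\alpha_0$ as a knot in $M$. The idea is to compare the double coverings $X\to M$ and $\Sigma\to S^3$. Both are quotients of one dihedral action, and after filling this action by a $4$-manifold, only the one-dimensional representations contribute to either signature. Under Murasugi's hypotheses $\alpha_0$ has determinant $1$, so its signature is divisible by $8$. This proves the conjecture (Theorem \ref{thm:murasugi}).

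We then assume only that $H_1(M)$ has odd order $a$. On the same $4$-manifold, $v_i/2$ is congruent modulo $2$ to the trace of a rotation, and the Lefschetz formula shows that this trace is odd. This answers Problem 1.25 (Theorem \ref{thm:parity}). When $H_1(\Sigma)\simeq\ZZ/p$, the two sides of Murasugi's congruence differ by $0$ or $4$ modulo $8$, according to the sign of an explicit permutation of $H_1(M)$. For $p$ prime, the congruence holds if and only if $a\equiv\pm1\pmod{4p}$ (Theorem \ref{thm:odd}).

The tools are classical. The use of the $G$-signature theorem to compare the signatures of a link and of its lifts is that of Gordon, Litherland and Murasugi \cite{GL,GLM}, who treat cyclic coverings; this is the closest earlier work. Filling several copies of a $3$-manifold is a device of Casson and Gordon \cite{CG}. Cappell and Shaneson \cite{CS} and Kjuchukova \cite{Kju} computed Rokhlin invariants and signatures of dihedral coverings in terms of an auxiliary characteristic knot, which we do not need. Congruences for involutions of the kind given in Proposition \ref{prop:beta} were studied by Kawauchi \cite{Kaw}. Finally, the parity statement belongs to the circle of ideas around Milnor's theorem on free actions \cite{Milnor,Nak}, and linking numbers of fixed sets of dihedral actions on spheres were studied by Montgomery and Yang \cite{MY} and by Davis and tom Dieck \cite{DtD}. Theorem \ref{thm:parity} may therefore be familiar in that language; we give a direct proof.

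To see the limits of the conjecture, return to the trefoil. Tying a $(3,5)$ torus knot in it changes the signature by $8$ and leaves the linking number unchanged, while $M$ becomes the Poincar\'e sphere. So the congruence is not an equality. Replacing the trefoil by the $(3,10)$ torus knot gives $H_1(M)\simeq\ZZ/5$, linking number $10$ and signature $14$. So the congruence does not extend to all $\ZZ/2$-homology spheres.

\section{Dihedral coverings from Galois correspondence to signatures}

Manifolds are smooth and oriented, and group actions are smooth and preserve orientation. Homology has integer coefficients unless stated otherwise. We fix an odd integer $p=2r+1\geq3$, not necessarily prime, and write
$$D=\langle s,t\mid s^2=t^p=1,\ sts=t^{-1}\rangle,\qquad C=\langle t\rangle .$$
The elements of $D\setminus C$ are called reflections. The signature of a $4$-manifold or of a symmetric matrix is denoted by $\sign$. A knot in a homology sphere with Seifert matrix $A$ has signature $\sigma=-\sign(A+A^T)$, so that the right-handed trefoil has signature $2$.

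\subsection{Preliminaries on dihedral coverings}

We fix an oriented knot $K\subset S^3$ and a surjection $\varphi:\pi_1(S^3\setminus K)\to D$.

\begin{defi}
The regular dihedral covering $X\to S^3$ is the Fox completion \cite{Fox} of the covering of $S^3\setminus K$ associated with $\ker\varphi$. We put $M=X/\langle s\rangle$ and $\Sigma=X/C$:
$$\xymatrix{X\ar[r]^{2}\ar[d]_{p}&M\ar[d]^{p}\\ \Sigma\ar[r]^{2}&S^3 .}$$
\end{defi}

The manifold $\Sigma$ is the double branched covering of $K$, so $H_1(\Sigma)$ is finite of order $\det K$.

A meridian normally generates the knot group, hence $\varphi$ sends it to a reflection. The image of the longitude lies in $[D,D]=C$ and commutes with this reflection, hence is trivial. It follows that $C$ acts freely on $X$, and that the preimage of $K$ consists of the $p$ disjoint circles
$$K_j=t^jK_0\quad(j\in\ZZ/p),\qquad K_0=\Fix(s).$$
Each is mapped homeomorphically onto $K$, and we orient it accordingly. We have $sK_j=K_{-j}$. For $0\leq i\leq r$, let $\alpha_i\subset M$ be the image of $K_i$. Then $X\to M$ is a double covering branched over $\alpha_0$.

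\begin{lem}\label{lem:homology}
Put $H=H_1(X)$ and $H^\pm=\{x\in H: sx=\pm x\}$.
\begin{enumerate}[(i)]
\item If $M$ is a rational homology sphere, so is $X$.
\item If $M$ is a $\ZZ/2$-homology sphere, so is $X$. In this case $H=H^+\oplus H^-$ and $H^+\simeq H_1(M)$.
\item If in addition $H_1(\Sigma)\simeq\ZZ/p$, then $\delta=t^{r+1}-t^{-r-1}$ is an automorphism of $H$ exchanging $H^+$ and $H^-$. Furthermore $H^C=0$ and $|H|=|H_1(M)|^2$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $H_1(X;\RR)^C=H_1(\Sigma;\RR)=0$, so $H_1(X;\RR)$ is a sum of two-dimensional irreducible representations of $D$. In each of them $s$ fixes a line. Thus $b_1(X)=2b_1(M)$.

(ii) The Smith sequence of $s$ contains the exact piece
$$H_1(M,\alpha_0;\FF_2)\to H_1(X;\FF_2)\to H_1(M;\FF_2),$$
whose outer terms vanish. So $H$ has odd order and splits into the eigenspaces of $s$. The transfer identifies $H_1(M)=H_1(M;\ZZ[1/2])$ with $H^+$.

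(iii) The free action of $C$ gives an exact sequence
$$0=H_2(C)\to H/(t-1)H\to H_1(\Sigma)\to C\to0 .$$
Hence $t-1$ is onto, and it is bijective since $H$ is finite. This gives $H^C=0$. Finally, $\delta=t^r(t-1)$ and $s\delta=-\delta s$.
\end{proof}

\begin{defi}
Assume that $M$ is a rational homology sphere. Let $K_0'$ be a lift of the longitude of $K$ running parallel to $K_0$. We put
$$v_i=\lk_M(\alpha_i,\alpha_0)\quad(1\leq i\leq r),\qquad \lambda_j=\lk_X(K_0',K_j)\quad(j\in\ZZ/p).$$
\end{defi}

These are rational numbers, and $\lambda_j=\lk_X(K_0,K_j)$ for $j\neq0$.

\begin{lem}\label{lem:linking}
We have $v_i=2\lambda_i=2\lambda_{-i}$ for $1\leq i\leq r$, and $\lambda_0=-(v_1+\dots+v_r)$. The images of $K_0$ and $K_0'$ in $\Sigma$ have linking number $0$.
\end{lem}
\begin{proof}
In a rational homology sphere, the meridians of a link form a basis of the first rational homology of its complement. The coordinates of a curve in this basis are its linking numbers with the components.

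The map $X\setminus K_0\to M\setminus\alpha_0$ sends a meridian to twice a meridian and sends both $K_i$ and $K_{-i}$ to $\alpha_i$. This gives the first assertion. The same argument for $\Sigma\to S^3$ gives the last one, since the longitude does not link $K$. The unbranched covering $X\to\Sigma$ sends the meridian of every $K_j$ to a meridian. Therefore $\sum_j\lambda_j$ is the linking number in $\Sigma$ just considered, which is $0$. This gives $\lambda_0$.
\end{proof}

\subsection{Primer on the signature of an involution}

Let $Y$ be a compact $4$-manifold whose boundary components are rational homology spheres. Then $H_2(Y;\QQ)\simeq H_2(Y,\partial Y;\QQ)$, so a properly embedded oriented surface $F$ has a class $[F]\in H_2(Y;\QQ)$. We recall the usual formula for two \emph{disjoint} such surfaces:
\begin{equation}\label{eq:lk}
[F]\cdot[F']=-\lk(\partial F,\partial F'),
\end{equation}
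where the linking number is summed over the components of $\partial Y$.

\begin{defi}\label{def:signature}
Let $\tau$ be an involution of a rational homology sphere $N$ whose fixed set is an oriented circle. A filling of multiplicity $n\geq1$ is a compact $4$-manifold $Y$ with an involution $\tau$, whose boundary is $n$ copies of $(N,\tau)$ and whose fixed set is an oriented surface $F$ bounded by the $n$ fixed circles. Given a filling, we put
$$\sigma(N,\tau)=\frac1n\Bigl(2\sign(Y/\tau)-\sign(Y)-[F]\cdot[F]\Bigr).$$
\end{defi}

\begin{lem}\label{lem:signature}
The number $\sigma(N,\tau)$ does not depend on the filling. If $N/\tau$ is a homology sphere, it is the signature of the branching knot in $N/\tau$.
\end{lem}
\begin{proof}
For a closed $4$-manifold the expression in parentheses vanishes, by the $G$-signature theorem \cite{AS,Hirz}. Given fillings $Y$ and $Y'$ of multiplicities $n$ and $n'$, glue $n'$ copies of $Y$ to $n$ copies of $-Y'$. Signatures add by Novikov additivity. Self-intersections add because we glue along rational homology spheres. This proves the first assertion.

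The second is the four-dimensional description of the signature \cite{Viro,KT}. Choose a $4$-manifold $W$ bounded by $N/\tau$ and push a Seifert surface, with Seifert matrix $A$, into a collar of $\partial W$. The resulting double branched covering has signature $2\sign(W)+\sign(A+A^T)$, and its fixed surface has self-intersection $0$.
\end{proof}

In particular $\sigma(\Sigma,s)=\sigma(K)$. The next subsection provides a filling of $(X,s)$. When $M$ is a rational homology sphere we may thus define
$$\sigma(\alpha_0):=\sigma(X,s)\in\QQ ,$$
and this is the ordinary signature of the knot $\alpha_0$ when $M$ is a homology sphere.

\subsection{An equivariant filling}

\begin{prop}\label{prop:filling}
There is a compact connected $4$-manifold $Y$ with an action of $D$ such that:
\begin{enumerate}[(i)]
\item $\partial Y$ is equivariantly the disjoint union of $p$ copies of $X$;
\item $C$ acts freely on $Y$;
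\item the fixed set $F_0$ of $s$ consists of $p$ discs, bounded by the copies of $K_0$;
\item the copies of $K_0'$ bound a parallel copy $F_0'$ of $F_0$ which is disjoint from every $F_j=t^jF_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\widetilde D=D\times_{\ZZ/2}\ZZ\simeq C\rtimes\ZZ$. The map $\varphi$ and the abelianization define a morphism from the knot group to $\widetilde D$. It kills the longitude, so it defines a map $S^3_0(K)\to B\widetilde D$, where $S^3_0(K)$ is the result of $0$-surgery on $K$. The oriented bordism group $\Omega_3(B\widetilde D)$ is $H_3(\widetilde D)$. By the Wang sequence
$$\ZZ/p=H_3(C)\to H_3(\widetilde D)\to H_2(C)=0,$$
this group is annihilated by $p$. Hence $p$ copies of $S^3_0(K)$ bound a compact $4$-manifold $V$ over $B\widetilde D$. After taking connected sums, $V$ is connected.

Write each surgery solid torus as $B^2\times\partial B^2$, with longitude $\partial B^2\times\{*\}$ and meridian $\{*\}\times\partial B^2$ of $K$, and attach $B^2\times B^2$ along it. We obtain a manifold $W$ bounded by $p$ copies of $S^3$, in which each copy of $K$ bounds a disc $B^2\times\{0\}$.

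The surjection $\pi_1(V)\to D$ defines a connected regular covering of $V$. Complete it above each handle by $p$ copies of the map $(z,w)\mapsto(z,w^2)$, and call the result $Y$. The action of $D$ extends to $Y$. Each of these $p$ copies is stabilized by exactly one reflection, which acts by $(z,w)\mapsto(z,-w)$, and every reflection occurs once. This gives (i)--(iii). For (iv), take the discs $B^2\times\{w\}$, with $w\neq0$, in the copies stabilized by $s$.
\end{proof}

We keep this manifold $Y$ for the rest of the paper. Assume that $M$ is a rational homology sphere, and put $f_j=[F_j]$. By \eqref{eq:lk},
\begin{equation}\label{eq:f}
f_j=t^jf_0,\qquad sf_0=f_0,\qquad f_0\cdot f_j=-p\lambda_j\quad(j\in\ZZ/p).
\end{equation}

\subsection{The signature formula}

\begin{lem}\label{lem:brauer}
We have $\ 2\sign(Y/s)-\sign(Y)=2\sign(Y/D)-\sign(Y/C)$.
\end{lem}
\begin{proof}
Every real representation $U$ of $D$ satisfies the Brauer relation
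$$2\dim U^{s}-\dim U=2\dim U^D-\dim U^C .$$
Indeed, both sides are $1$ on the trivial representation, $-1$ on the sign representation, and $0$ on the two-dimensional irreducible ones.

Split $H_2(Y;\RR)$ into $D$-invariant subspaces $U_+$ and $U_-$, on which the intersection form is positive and negative definite respectively. For a subgroup $\Gamma\subset D$, the transfer gives $\sign(Y/\Gamma)=\dim U_+^\Gamma-\dim U_-^\Gamma$. Subtract the relation for $U_-$ from the relation for $U_+$.
\end{proof}

\begin{thm}\label{thm:formula}
If $M$ is a rational homology sphere, then
$$\sigma(K)-(v_1+\dots+v_r)=\sigma(\alpha_0).$$
\end{thm}
\begin{proof}
The manifold $Y/C$ is a filling of $(\Sigma,s)$ of multiplicity $p$. Its fixed surface is the image of $F_0$, which is disjoint from the image of $F_0'$. By \eqref{eq:lk} and Lemma \ref{lem:linking}, this surface has self-intersection $0$. Hence
$$p\,\sigma(K)=2\sign(Y/D)-\sign(Y/C).$$
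The manifold $Y$ is a filling of $(X,s)$ of multiplicity $p$, so by \eqref{eq:f},
$$p\,\sigma(\alpha_0)=2\sign(Y/s)-\sign(Y)+p\lambda_0 .$$
Lemma \ref{lem:brauer} now gives $\sigma(\alpha_0)=\sigma(K)+\lambda_0$, and we conclude by Lemma \ref{lem:linking}.
\end{proof}

\begin{thm}[Murasugi's conjecture]\label{thm:murasugi}
If $H_1(\Sigma)\simeq\ZZ/p$ and $M$ is a homology sphere, then
$$v_1+\dots+v_r\equiv\sigma(K)\pmod 8 .$$
\end{thm}
\begin{proof}
Let $A$ be a Seifert matrix of $\alpha_0\subset M$. The matrix $A+A^T$ presents the first homology of the double branched covering $X$, which vanishes by Lemma \ref{lem:homology}(iii). So $A+A^T$ is even and unimodular, and its signature is divisible by $8$. Apply Theorem \ref{thm:formula}.
\end{proof}

\begin{rem}\label{rem:twobridge}
For a two-bridge knot of determinant $p$, the manifold $\Sigma$ is a lens space and $X$ is the $3$-sphere with an orthogonal action of $D$. Then $\alpha_0$ is the unknot in $M=S^3$, and Theorem \ref{thm:formula} reduces to the equality of Hartley and Murasugi.
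\end{rem}

\section{Coverings with homology of odd order}

In this section $M$ is a $\ZZ/2$-homology sphere, hence so is $X$. The numbers $v_i$ and $\lambda_j$ belong to the ring $\Zloc$ of fractions with odd denominator, and congruences modulo powers of $2$ are understood in this ring.

\subsection{Preliminaries on intersection forms at the prime $2$}

Let $Z$ be a compact $4$-manifold whose boundary components are $\ZZ/2$-homology spheres, and put
$$L(Z)=H_2(Z;\Zloc)/\text{torsion}\ \subset H_2(Z;\QQ).$$
Since $H_2(Z;\Zloc)\simeq H_2(Z,\partial Z;\Zloc)$, the intersection form on $L(Z)$ is unimodular over $\Zloc$, and $L(Z)$ contains the class of every properly embedded oriented surface. This applies to $Y$ and to $Y/s$.

\begin{defi}
A vector $c$ is characteristic for a symmetric bilinear form $B$ if $B(x,x)\equiv B(x,c)\pmod2$ for all $x$.
\end{defi}

A unimodular form over $\Zloc$ has a characteristic vector $c$. It is unique modulo $2$, and so $B(c,c)$ is well defined modulo $8$.

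The next lemma is a standard property of involutions; see \cite[Chapter VII]{Bredon}.

\begin{lem}\label{lem:twisted}
For all $x\in L(Y)$ we have $x\cdot sx\equiv x\cdot f_0\pmod 2$.
\end{lem}
\begin{proof}
After multiplying $x$ by an odd integer, represent it by a closed surface $S$ transverse to $F_0$. We may also make $S$ transverse to $sS$. Near a point of $S\cap F_0$, it suffices that $S$ be the graph of a linear isomorphism from the normal plane of $F_0$ to its tangent plane. Elsewhere, it suffices that the image of $S$ in $Y/s$ be self-transverse. Now $s$ permutes the finite set $S\cap sS$, and its fixed points there are the points of $S\cap F_0$.
\end{proof}

\subsection{Parity of the linking numbers}

\begin{lem}\label{lem:trace}
Let $B$ be a nondegenerate symmetric bilinear form on a finite-dimensional $\FF_2$-vector space, with characteristic vector $w$. Every self-adjoint endomorphism $T$ satisfies $\tr T=B(w,Tw)$.
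\end{lem}
\begin{proof}
Choose a basis and view $B$ and $T$ as matrices. Evaluating $B(x,x)=B(x,w)$ on the dual basis gives $w_i=(B^{-1})_{ii}$. The matrix $S=BT$ is symmetric. Off-diagonal terms cancel in pairs, so
$$\tr T=\sum_{i,j}(B^{-1})_{ij}S_{ij}=\sum_iw_iS_{ii}=\sum_{i,j}w_iS_{ij}w_j=B(w,Tw).\qedhere$$
\end{proof}

\begin{lem}\label{lem:lefschetz}
For $j\neq0$ in $\ZZ/p$, the trace of $t^j$ on $H_2(Y;\QQ)$ is odd.
\end{lem}
\begin{proof}
Let $\theta_k\in\ZZ$ be the trace of $t^j$ on $H_k(Y;\QQ)$. We have $\theta_0=1$ and $\theta_4=0$. Duality identifies $H_3(Y;\QQ)$ with $H^1(Y,\partial Y;\QQ)$, and there is an exact sequence with rational coefficients
$$0\to H^0(Y)\to H^0(\partial Y)\to H^1(Y,\partial Y)\to H^1(Y)\to0 .$$
The group $C$ preserves each of the $p$ boundary components, and rational representations of $C$ are self-dual. Hence $\theta_3=\theta_1+p-1$. Since $t^j$ has no fixed point, the Lefschetz formula gives $1-\theta_1+\theta_2-\theta_3=0$. Thus $\theta_2=2\theta_1+p-2$ is odd.
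\end{proof}

\begin{thm}\label{thm:parity}
If $M$ is a $\ZZ/2$-homology sphere, then $v_i\equiv2\pmod4$ for $1\leq i\leq r$.
\end{thm}
\begin{proof}
On $L(Y)/2L(Y)$, consider the form $B(x,y)=x\cdot sy$. It is symmetric and nondegenerate. By Lemma \ref{lem:twisted} and the equality $sf_0=f_0$, its characteristic vector is $f_0$. The rotation $t$ is self-adjoint, because
$$B(tx,y)=x\cdot t^{-1}sy=x\cdot sty=B(x,ty).$$
By Lemmas \ref{lem:trace} and \ref{lem:lefschetz} and by \eqref{eq:f},
$$1\equiv\tr(t^i)\equiv f_0\cdot st^if_0=f_0\cdot f_{-i}=-p\lambda_{-i}\pmod 2 .$$
Hence $v_i=2\lambda_{-i}\equiv2\pmod4$.
\end{proof}

\subsection{Gauss sums and the congruence modulo $8$}

We write $\e(x)=\exp(2\pi ix)$.

\begin{defi}
Let $E$ be an abelian group of odd order $n$, with a nondegenerate symmetric pairing $\ell:E\times E\to\QQ/\ZZ$. Let $b$ be the unique pairing on $E$ with $2b=\ell$. The Gauss sum of $\ell$ is
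$$G(E,\ell)=n^{-1/2}\sum_{x\in E}\e(b(x,x)).$$
For a $\ZZ/2$-homology sphere $N$, we denote by $G(N)$ the Gauss sum of its linking form.
\end{defi}

The following lemma is proved by Schur's method of evaluating Gauss sums \cite{Schur}.

\begin{lem}\label{lem:schur}
We have $G(E,\ell)^2=(-1)^{(n-1)/2}$. If $\eta$ is a self-adjoint automorphism of $E$ and $\ell_\eta(x,y)=\ell(x,\eta y)$, then
$$G(E,\ell_\eta)=\varepsilon(\eta)\,G(E,\ell),$$
where $\varepsilon(\eta)$ is the sign of $\eta$ as a permutation of the set $E$.
\end{lem}
\begin{proof}
The Gauss sum $G$ is the trace of the matrix $\Phi=n^{-1/2}\bigl(\e(b(x,y))\bigr)_{x,y\in E}$. Since $(x,y)\mapsto(x-y,x+y)$ is a bijection,
$$|G|^2=n^{-1}\sum_{x,y}\e(b(x-y,x+y))=1 .$$
The matrix $\Phi^2$ is that of the permutation $x\mapsto-x$. So $\Phi$ has $(n+1)/2$ eigenvalues in $\{\pm1\}$ and $(n-1)/2$ in $\{\pm i\}$. Thus $G=u+iw$ with integers $u\equiv(n+1)/2$ and $w\equiv(n-1)/2$ modulo $2$. Together with $|G|=1$, this gives the first assertion.

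For given $n$ there are therefore two possible spectra. They differ by the sign of one eigenvalue, and they have opposite traces and opposite determinants. Hence $G/\det\Phi$ depends only on $n$. Replacing $\ell$ by $\ell_\eta$ permutes the columns of $\Phi$ by $\eta$, which multiplies $\det\Phi$ by $\varepsilon(\eta)$.
\end{proof}

\begin{lem}\label{lem:blij}
Let $Z$ be a compact $4$-manifold bounded by $\ZZ/2$-homology spheres $N_1,\dots,N_k$, and let $c\in L(Z)$ be characteristic. Then
$$c\cdot c-\sign(Z)\equiv\beta(N_1)+\dots+\beta(N_k)\pmod 8,$$
where $\beta(N)\in\ZZ/8$ is defined by $\e(\beta(N)/8)=G(N)$.
\end{lem}
\begin{proof}
We use van der Blij's formula \cite{Blij}: if $\Lambda$ is an integral lattice of odd determinant and $c\in\Lambda$ is characteristic, then
$$|\Lambda^*/\Lambda|^{-1/2}\sum_{x\in\Lambda^*/\Lambda}\e\Bigl(\frac{x\cdot x-x\cdot c}2\Bigr)=\e\Bigl(\frac{\sign\Lambda-c\cdot c}8\Bigr).$$
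For unimodular $\Lambda$, this gives the lemma when $Z$ is closed. Gluing along $\ZZ/2$-homology spheres produces the orthogonal sum of the forms over $\Zloc$. So $c\cdot c-\sign(Z)$ modulo $8$ depends only on $\partial Z$, and we may compute it on a disjoint union of $2$-handlebodies.

For a $2$-handlebody with boundary $N$ and intersection lattice $\Lambda$, the linking form of $N$ is the opposite of the form induced on $\Lambda^*/\Lambda$. The element $(x\cdot x-x\cdot c)/2$ of $\QQ/\ZZ$ has odd order, and its double is $x\cdot x$. The left-hand side of van der Blij's formula is therefore the complex conjugate of $G(N)$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:beta}
If $M$ is a $\ZZ/2$-homology sphere, then
$$\sigma(K)-(v_1+\dots+v_r)\equiv\beta(X)-2\beta(M)\pmod 8 .$$
\end{prop}
\begin{proof}
Let $\pi:Y\to Y/s$ be the projection, and let $\pi^!:L(Y/s)\to L(Y)$ be the adjoint of $\pi_*$. We have $\pi_*\pi^!=2$ and $\pi^!\pi_*=1+s$, and $s$ fixes the image of $\pi^!$.

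Choose a characteristic vector $\bar c\in L(Y/s)$. For $x\in L(Y)$, Lemma \ref{lem:twisted} gives
$$\pi^!\bar c\cdot x=\bar c\cdot\pi_*x\equiv\pi_*x\cdot\pi_*x=x\cdot x+x\cdot sx\equiv x\cdot x+x\cdot f_0\pmod 2 .$$
Hence $c=\pi^!\bar c+f_0$ is characteristic in $L(Y)$.

For $z\in L(Y/s)$, the same lemma gives
$$z\cdot\pi_*f_0=\pi^!z\cdot f_0\equiv\pi^!z\cdot\pi^!z=2\,z\cdot z\equiv0\pmod2 .$$
By unimodularity, $\pi_*f_0=2y$ for some $y\in L(Y/s)$. From $\pi_*f_0\cdot\pi_*f_0=2f_0\cdot f_0$ we get $f_0\cdot f_0=2\,y\cdot y$. Since $\bar c\cdot y\equiv y\cdot y\pmod2$,
$$c\cdot c=2\,\bar c\cdot\bar c+4\,\bar c\cdot y+2\,y\cdot y\equiv2\,\bar c\cdot\bar c-f_0\cdot f_0\pmod 8 .$$
Applying Lemma \ref{lem:blij} to $Y$ and to $Y/s$, we obtain
$$p\bigl(\beta(X)-2\beta(M)\bigr)\equiv2\sign(Y/s)-\sign(Y)-f_0\cdot f_0=p\,\sigma(\alpha_0)\pmod8 .$$
Divide by the odd number $p$ and use Theorem \ref{thm:formula}.
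\end{proof}

The element $\eta=2-t-t^{-1}$ of the group ring of $D$ commutes with $s$. It therefore acts on $H^+\simeq H_1(M)$.

\begin{thm}\label{thm:odd}
Assume that $H_1(\Sigma)\simeq\ZZ/p$ and that $H_1(M)$ has odd order $a$. Then $\eta$ is a permutation of $H_1(M)$, and modulo $8$,
$$\sigma(K)-(v_1+\dots+v_r)\equiv\begin{cases}0&\text{if this permutation is even,}\\4&\text{if it is odd.}\end{cases}$$
If $p$ is a power of a prime $q$, then $a\equiv\pm1\pmod q$, and the first case occurs if and only if $a\equiv\pm1\pmod{4q}$.
\end{thm}
\begin{proof}
Let $\ell$ be the linking form of $X$. It is $D$-invariant, so the splitting $H=H^+\oplus H^-$ is orthogonal. By Lemma \ref{lem:homology}(iii), $\delta$ maps $H^+$ isomorphically onto $H^-$. Its adjoint is $-\delta$, and $-\delta^2=\eta$. Thus $\eta$ is a self-adjoint automorphism of $H^+$, and $(H^-,\ell)\simeq(H^+,\ell_\eta)$. Lemma \ref{lem:schur} gives
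$$G(X)=G(H^+,\ell)\,G(H^+,\ell_\eta)=\varepsilon(\eta)\,(-1)^{(a-1)/2}=\varepsilon(\eta)\,G(M)^2 .$$
So $\beta(X)-2\beta(M)$ is $0$ or $4$ according as $\varepsilon(\eta)$ is $1$ or $-1$. The first assertion follows from Proposition \ref{prop:beta}.

Now let $p$ be a power of $q$. Since $H^C=0$, every orbit of $C$ in $H\setminus\{0\}$ has cardinality divisible by $q$. The terms of the Gauss sum are constant on orbits, and $|H|=a^2$. Hence $(a\,G(X)-1)/q$ is an algebraic integer. We saw that $G(X)=\pm1$, so
$$a\equiv G(X)\pmod q .$$
On the other hand $a\equiv G(M)^2\pmod4$ by Lemma \ref{lem:schur}. The signs $G(X)$ and $G(M)^2$ therefore agree exactly when $a\equiv\pm1\pmod{4q}$.
\end{proof}

\section{Dihedral coverings of connected sums and of torus knots}

We show that neither the conclusion nor the hypothesis on $M$ in Theorem \ref{thm:murasugi} can be improved in the obvious way.

\subsection{The modulus is optimal}

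\begin{example}
For every odd $p\geq3$ and every $m\in\ZZ$, some knot satisfies the hypotheses of Theorem \ref{thm:murasugi} and has $\sigma(K)-(v_1+\dots+v_r)=8m$.
\end{example}
\begin{proof}
Start from the $(2,p)$ torus knot. By Remark \ref{rem:twobridge}, $M=S^3$ and $\alpha_0$ is unknotted. Take a small ball meeting the knot in a trivial arc. Its preimage in $M$ consists of one ball mapped homeomorphically, which meets $\alpha_0$, and of $r$ balls mapped with degree $2$.

Let $J$ be the connected sum of $|m|$ copies of the $(3,5)$ torus knot, mirrored if $m<0$. Then $\sigma(J)=8m$ and $\det J=1$. Tie $J$ in the ball, keeping the monodromy of order $2$ there. This does not change $H_1(\Sigma)$. The new $M$ is the connected sum of $r$ copies of the double branched covering of $J$, hence a homology sphere. The new $\alpha_0$ is a copy of $J$ contained in a ball. Apply Theorem \ref{thm:formula}.
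\end{proof}

\subsection{Both residues occur}

\begin{example}
Let $k\geq1$ be prime to $6$, let $K$ be the positive $(3,2k)$ torus knot, and let $p=3$. Then $H_1(\Sigma)\simeq\ZZ/3$, $|H_1(M)|=k$ and $v_1=2k$. In particular Murasugi's congruence fails for $k\equiv\pm5\pmod{12}$, although $M$ is a $\ZZ/2$-homology sphere.
\end{example}
\begin{proof}
The knot $K$ has determinant $3$. It is a regular fiber of a Seifert fibration of $S^3$ with exceptional fibers of multiplicities $3$ and $2k$, in which two regular fibers have linking number $6k$. Its group is $\langle x,y\mid x^3=y^{2k}\rangle$. The representation $\varphi$ sends $x$ to a rotation, $y$ to a reflection, and the regular fiber $x^3$ to $1$.

The fibration therefore lifts to $X$. Its base is a $6$-fold regular covering of the sphere with branching orders $(3,2,2)$, hence a sphere. There are three fibers of multiplicity $k$ above the fiber $y$, and all other fibers are regular, including the $K_j$. The Euler number is multiplied by $6$, so its absolute value is $1/k$. Hence $|H_1(X)|=k^3/k=k^2$. The map $H_1(X)\to H_1(M)$ is onto because $s$ has a fixed point. So $M$ is a $\ZZ/2$-homology sphere, and $|H_1(M)|=k$ by Lemma \ref{lem:homology}.

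A generic fiber of $S^3$ lifts to six regular fibers, so two regular fibers of $X$ have linking number $6k/6=k$. Thus $v_1=2\lambda_1=2k$. The last assertion follows from Theorem \ref{thm:odd}.
\end{proof}

\begin{rem}
The signatures of these knots are known \cite{GLM}, which gives a check of Theorem \ref{thm:odd}:
$$\begin{array}{c|ccccc}
k=|H_1(M)|&1&5&7&11&13\\ \hline
\sigma(K)&2&14&18&30&34\\
v_1&2&10&14&22&26\\
\sigma(K)-v_1&0&4&4&8&8
\end{array}$$
\end{rem}

\begin{thebibliography}{99}

\bibitem{AS} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators III}, Ann. of Math. 87 (1968), 546--604.

\bibitem{Blij} F. van der Blij, \emph{An invariant of quadratic forms mod 8}, Indag. Math. 21 (1959), 291--293.

\bibitem{Bredon} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{Cahn} P. Cahn, E. Catania, S. Chimgee, O. Del Guercio and J. Kendrick, \emph{Dihedral linking invariants}, arXiv:2112.14790.

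\bibitem{CS} S. E. Cappell and J. L. Shaneson, \emph{Linking numbers in branched covers}, Contemp. Math. 35 (1984), 165--179.

\bibitem{CG} A. J. Casson and C. McA. Gordon, \emph{Cobordism of classical knots}, in: \`A la recherche de la topologie perdue, Progr. Math. 62, Birkh\"auser, 1986, 181--199.

\bibitem{DtD} J. F. Davis and T. tom Dieck, \emph{Some exotic dihedral actions on spheres}, Indiana Univ. Math. J. 37 (1988), 431--450.

\bibitem{Fox} R. H. Fox, \emph{Covering spaces with singularities}, in: Algebraic geometry and topology, a symposium in honor of S. Lefschetz, Princeton Univ. Press, 1957, 243--257.

\bibitem{GL} C. McA. Gordon and R. A. Litherland, \emph{On a theorem of Murasugi}, Pacific J. Math. 82 (1979), 69--74.

\bibitem{GLM} C. McA. Gordon, R. A. Litherland and K. Murasugi, \emph{Signatures of covering links}, Canad. J. Math. 33 (1981), 381--394.

\bibitem{HM} R. Hartley and K. Murasugi, \emph{Covering linkage invariants}, Canad. J. Math. 29 (1977), 1312--1339.

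\bibitem{Hirz} F. Hirzebruch, \emph{The signature of ramified coverings}, in: Global analysis, papers in honor of K. Kodaira, Univ. Tokyo Press, 1969, 253--265.

\bibitem{KT} L. H. Kauffman and L. R. Taylor, \emph{Signature of links}, Trans. Amer. Math. Soc. 216 (1976), 351--365.

\bibitem{Kaw} A. Kawauchi, \emph{On the Rochlin invariants of $Z_2$-homology 3-spheres with cyclic actions}, Japan. J. Math. 8 (1982), no. 2.

\bibitem{Kirby} R. Kirby (ed.), \emph{Problems in low-dimensional topology}, in: Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.2, 1997, 35--473.

\bibitem{Kju} A. Kjuchukova, \emph{Dihedral branched covers of four-manifolds}, Adv. Math. 332 (2018), 1--33.

\bibitem{Milnor} J. Milnor, \emph{Groups which act on $S^n$ without fixed points}, Amer. J. Math. 79 (1957), 623--630.

\bibitem{MY} D. Montgomery and C. T. Yang, \emph{Dihedral group actions I}, in: General topology and modern analysis, Academic Press, 1981.

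\bibitem{Nak} M. Nakaoka, \emph{The mod 2 semicharacteristic and groups acting freely on manifolds}, J. Math. Soc. Japan 37 (1985), no. 1.

\bibitem{Perko} K. A. Perko, \emph{On dihedral covering spaces of knots}, Invent. Math. 34 (1976), 77--82.

\bibitem{Reid} K. Reidemeister, \emph{Knoten und Verkettungen}, Math. Z. 29 (1929), 713--729.

\bibitem{Schur} I. Schur, \emph{\"Uber die Gau\ss schen Summen}, Nachr. Ges. Wiss. G\"ottingen (1921), 147--153.

\bibitem{Viro} O. Ya. Viro, \emph{Branched coverings of manifolds with boundary and link invariants I}, Math. USSR Izv. 7 (1973), 1239--1256.

\end{thebibliography}

\end{document}
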